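\documentclass[12pt,a4paper]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\DeclareMathOperator{\lcm}{lcm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\ov}{\overline}

\newtheorem*{mainthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\numberwithin{equation}{section}

\begin{document}

\title{On the minimal density of forward sampling schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section*{Abstract}
We determine when the lower bound of Kille et al.\ (see \cite{Kille}) for the density of forward $(w,k)$-sampling schemes is asymptotically tight. For growing alphabets this happens exactly if $k\equiv 1 \pmod w$, and for growing windows with $k/w\to\alpha$ it happens exactly if $\alpha$ is an integer. For most pairs $(w,k)$ we also show that the bound is not attained over any alphabet.

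\section{Introduction}

Let $\Sigma$ be an alphabet with $\sigma\geq 2$ letters, two of which are called $0$ and $1$, and let $w\geq 2$ and $k\geq 1$ be integers. We set $n=w+k$. A word of length $k$ is a $k$-mer, a word of length $n-1$ is a window, and a word of length $n$ is a context. Thus a window contains $w$ consecutive $k$-mers and a context contains two consecutive windows. Random words always have independent, uniformly distributed letters.

A $(w,k)$-sampling scheme is a map $f:\Sigma^{n-1}\longrightarrow\{0,\ldots,w-1\}$. It selects one $k$-mer in each window. In a text $x:\Z\longrightarrow\Sigma$ the window starting at $i$ selects the position
\[
P_x(i)=i+f(x_i\cdots x_{i+n-2}).
\]
The scheme is called forward if $P_x$ is non-decreasing for every $x$. We define the jump of a context $c=c_0\cdots c_{n-1}$ by
\[
J(c)=1+f(c_1\cdots c_{n-1})-f(c_0\cdots c_{n-2}).
\]
We always have $J(c)\leq w$, and $f$ is forward if and only if $J(c)\geq 0$ for all $c$. In that case $c$ is called charged if $J(c)>0$, and the density $d(f)$ is the probability that a random context is charged. It is the expected proportion of selected positions in a long random text. By $d_\sigma(w,k)$ we denote the minimal density of a forward $(w,k)$-sampling scheme.

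The basic examples are the minimizers of \cite{SWA} and \cite{Roberts}, which select the leftmost smallest $k$-mer with respect to a total order on $\Sigma^k$. Lower bounds for the density were given in \cite{SWA} and \cite{MDK}. The best published bound is due to Kille, Groot Koerkamp, McAdams, Liu and Treangen \cite{Kille}. Let $M_\sigma(p)$ be the number of primitive necklaces of length $p$, let $k'$ be the least integer with $k'\geq k$ and $k'\equiv 1\pmod w$, and set
\[
g_\sigma(w,k)=\frac1{\sigma^{w+k}}\sum_{p\mid w+k}M_\sigma(p)\Big\lceil\frac pw\Big\rceil .
\]
It is shown in \cite{Kille} that
\[
d_\sigma(w,k)\;\geq\; g'_\sigma(w,k):=\max\{g_\sigma(w,k),\,g_\sigma(w,k')\}.
\]
With $n'=w+k'$ and
\[
G(w,k)=\max\Big\{\frac1n\Big\lceil\frac nw\Big\rceil,\ \frac1{n'}\Big\lceil\frac{n'}w\Big\rceil\Big\}
\]
we have (see Lemma \ref{average})
\begin{equation}\label{gG}
G(w,k)\leq g'_\sigma(w,k)\leq G(w,k)+2\sigma^{-n/2}.
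\end{equation}

For $k\equiv1\pmod w$ the mod-minimizers of \cite{GP} approach this bound as $\sigma$ grows, and it is conjectured in \cite{Kille} that the bound is attained (see also \cite{SUS} for $k=1$). We do not address that conjecture. Our subject is the complementary problem left open in \cite{Kille}: is the bound tight, exactly or asymptotically, if $k\not\equiv1\pmod w$? As far as we know, the answer was known only for small parameters, from the integer programs in \cite{Kille} and, for $w=2$, from the work of Trotter and Winkler \cite{TW} on sequences of random variables.

We write
\[
n=tw+r\quad\text{with } t\geq1 \text{ and } 1\leq r\leq w,
\]
so that $r\equiv k\pmod w$, and we set $h=\min\{r-1,\,w+1-r\}$. This is the distance from $k$ to the nearest integer congruent to $1$ modulo $w$. The first two propositions treat the two terms in the definition of $g'_\sigma(w,k)$.

\begin{prop}\label{prop1}
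If $1<r<w$, then $d_\sigma(w,k)>g_\sigma(w,k')$.
\end{prop}

\begin{prop}\label{prop2}
If there is a positive integer $p<r$ which does not divide $n$, then $d_\sigma(w,k)>g_\sigma(w,k)$.
\end{prop}

Each of these inequalities comes from a single necklace, so they say nothing about asymptotic tightness. The next proposition gives a gain of order $1/n$ which does not depend on the alphabet.

\begin{prop}\label{prop3}
For every integer $K\geq1$ there is a $\delta_K>0$ such that
\[
d_\sigma(w,k)\geq G(w,k)+\frac{\delta_K}{n}
\]
for all $\sigma,w,k$ with $n\leq Kh$.
\end{prop}

Together with \eqref{gG} the three propositions give our main result.

\begin{mainthm}
Let $\sigma\geq2$, $w\geq 2$ and $k\not\equiv1\pmod w$.
\begin{itemize}
\item[a)] If $w$ does not divide $k$ and $\lcm(1,\ldots,r-1)$ does not divide $w+k$, then no forward scheme has density $g'_\sigma(w,k)$.
\item[b)] If $w+k\leq Kh$, then every forward scheme has density at least
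\[
g'_\sigma(w,k)+\frac{\delta_K}{w+k}-2\sigma^{-(w+k)/2}.
\]
\end{itemize}
\end{mainthm}

Since $\lcm(1,\ldots,j)\geq2^{j-1}$ (see \cite{Farhi}), part a) applies for instance whenever $3+\log_2w\leq k<w$. Part b) applies to every pair $(w,k)$ with $k\not\equiv 1\pmod w$, for a suitable $K$. It leads to the following description of the asymptotically tight cases, in which the ``if'' parts come from the construction in \cite{GP}.

\begin{cor}\label{cor}
\begin{itemize}
\item[]
\item[i)] Fix $w$ and $k$. The quotient $d_\sigma(w,k)/g'_\sigma(w,k)$ tends to $1$ as $\sigma\to\infty$ if and only if $k\equiv1\pmod w$.
\item[ii)] Fix $\sigma$, and let $w\to\infty$ and $k/w\to\alpha$ with $0\leq\alpha<\infty$. The quotient $d_\sigma(w,k)/g'_\sigma(w,k)$ tends to $1$ if and only if $\alpha$ is an integer.
\end{itemize}
\end{cor}

The hypotheses in part a) cannot simply be omitted. Let $\sigma=w=k=2$, and let $f$ take the value $1$ exactly on $001$, $100$, $101$ and $111$. This scheme is forward, and its uncharged contexts are $0010$, $0011$, $1000$, $1010$, $1011$ and $1110$. Hence $d(f)=5/8=g_2(2,3)=g'_2(2,2)$. For the pairs $(w,k)$ excluded in a), part b) shows that the bound is not attained over large alphabets. We do not know for which small alphabets it is attained.

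Our constant $\delta_K$ comes from Ramsey's theorem and is very small. We do not know its true size, but it has to decrease at least exponentially in $K$. Indeed, if $k$ is small compared with $w$, there are minimizers which come very close to the bound.

\begin{prop}\label{propupper}
For $2\leq k\leq w$ there is a minimizer of density at most
\[
\frac2{w+k}+\frac2{w+1}\exp\Big(-\frac1{48}\Big\lfloor\frac{w+k}{2k}\Big\rfloor\Big)+\frac{w^2}{\sigma^{k}}.
\]
\end{prop}

In particular, if $k/w\to\alpha$ with $\alpha>0$ small, then the limit points of $w\,d_\sigma(w,k)$ exceed $2/(1+\alpha)$ by an amount which is positive, but exponentially small in $1/\alpha$.

In section \ref{jumps} we recall the averaging argument of \cite{Kille} and describe two local configurations which force an additional charged context. Propositions \ref{prop1} and \ref{prop2} are proved in section \ref{exact}. In section \ref{sliding} we show that both configurations occur frequently, which yields Proposition \ref{prop3}. Section \ref{minimizers} contains the constructions needed for Proposition \ref{propupper} and Corollary \ref{cor}.

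\section{Jumps}\label{jumps}

In sections \ref{jumps}, \ref{exact} and \ref{sliding} we fix a forward $(w,k)$-sampling scheme $f$. For a text $x$ we set
\[
J_x(i)=P_x(i+1)-P_x(i)=J(x_i\cdots x_{i+n-1})\in\{0,\ldots,w\}.
\]

\subsection{Periodic texts}

If $x$ has period $p$, then $P_x(p)=P_x(0)+p$ and therefore
\begin{equation}\label{sum}
\sum_{i=0}^{p-1}J_x(i)=p.
\end{equation}
Let $N\geq n$ and $y=y_0\cdots y_{N-1}\in\Sigma^N$. By $\ov y$ we denote the text of period $N$ which extends $y$, and by $p(y)$ its least period. This is a divisor of $N$, and $y$ is called primitive if $p(y)=N$. We set
\[
S(y)=\#\{0\leq i<N: J_{\ov y}(i)>0\}
\quad\text{and}\quad
S_0(y)=\frac N{p(y)}\Big\lceil\frac{p(y)}w\Big\rceil .
\]
The following lemma is the argument of \cite{Kille}. We include the proof, as we need to know when equality holds.

\begin{lem}\label{average}
Let $N\geq n$.
\begin{itemize}
\item[a)] $S(y)\geq S_0(y)\geq\lceil N/w\rceil$ for every $y\in\Sigma^N$.
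\item[b)] For a random $y\in\Sigma^N$ we have $\E\,S(y)=N\,d(f)$ and $\E\,S_0(y)=N\,g_\sigma(w,N-w)$.
\item[c)] $0\leq g_\sigma(w,N-w)-\frac1N\lceil N/w\rceil\leq2\sigma^{-N/2}$.
\end{itemize}
In particular, $d(f)>g_\sigma(w,N-w)$ if there is a primitive $y\in\Sigma^N$ with $S(y)>\lceil N/w\rceil$.
\end{lem}

\begin{proof}
By \eqref{sum} at least $\lceil p(y)/w\rceil$ jumps in each period of length $p(y)$ are positive. This gives the first inequality in a). The second holds because $S_0(y)$ is an integer which is at least $N/w$.

As $N\geq n$, the context of $\ov y$ at any fixed position is uniformly distributed, and thus $\E\,S(y)=N\,d(f)$. For each divisor $p$ of $N$ there are $pM_\sigma(p)$ words $y$ with $p(y)=p$, which gives the formula for $\E\,S_0(y)$.

Finally, $S_0(y)=\lceil N/w\rceil$ if $y$ is primitive, and $S_0(y)\leq N$ in any case. The probability that $y$ is not primitive is at most $\sum_{1\leq p\leq N/2}\sigma^{p-N}\leq2\sigma^{-N/2}$. This proves c).
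\end{proof}

Applying c) to $N=n$ and $N=n'$, we obtain \eqref{gG}.

\subsection{Short contexts and crowded words}

For the rest of this section we assume that $r\geq2$, and we set $s=w+1-r$. Then
\[
n'=n+s=(t+1)w+1,\qquad \Big\lceil\frac nw\Big\rceil=t+1,\qquad\Big\lceil\frac{n'}w\Big\rceil=t+2.
\]
We call a context $c$ short if $0<J(c)<r$. A word of length $n'$ contains $s+1$ contexts, starting at the positions $0,\ldots,s$. We call it crowded if the contexts at two different positions are charged and the sum of their jumps is at most $w$.

\begin{lem}\label{excess}
\begin{itemize}
\item[]
\item[a)] If $y\in\Sigma^n$ and $\ov y$ contains a short context, then $S(y)\geq t+2$.
\item[b)] If $y\in\Sigma^{n'}$ is crowded, then $S(y)\geq t+3$.
\end{itemize}
\end{lem}

\begin{proof}
In case a) we remove the jump of the short context from the sum \eqref{sum} with $p=n$. What remains is at least $n-(r-1)=tw+1$. In case b) we remove the two given jumps from the sum \eqref{sum} with $p=n'$, and what remains is at least $n'-w=tw+1$. No jump exceeds $w$, so in both cases at least $t+1$ of the remaining jumps are positive.
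\end{proof}

Let $\pi_1$ be the probability that a random context is short, and let $\pi_2$ be the probability that a random word of length $n'$ is crowded.

\begin{lem}\label{gain}
We have
\[
d(f)\geq\frac{t+1}n+\frac{\pi_1}{t+2}
\qquad\text{and}\qquad
d(f)\geq\frac{t+2}{n'}+\frac{\pi_2}{n'}.
\]
\end{lem}

\begin{proof}
For $y\in\Sigma^n$ let $T(y)$ be the number of positions $0\leq i<n$ at which the context of $\ov y$ is short. We claim that
\[
S(y)\geq t+1+\frac{T(y)}{t+2}.
\]
If $T(y)=0$, this is Lemma \ref{average} a). Otherwise $S(y)\geq t+2$ by Lemma \ref{excess} a), and hence
\[
S(y)-(t+1)\geq\frac{S(y)}{t+2}\geq\frac{T(y)}{t+2}.
\]
As $\E\,T(y)=n\pi_1$, the first inequality follows from Lemma \ref{average} b).

For $y\in\Sigma^{n'}$ we have $S(y)\geq t+2$, and $S(y)\geq t+3$ if $y$ is crowded. Taking expectations gives the second inequality.
\end{proof}

\section{Proof of Propositions \ref{prop1} and \ref{prop2}}\label{exact}

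\begin{proof}[Proof of Proposition \ref{prop1}]
Consider the primitive word $y=0^{n'-1}1$. As $r<w$, we have $s\geq2$ and $n'-1\geq n+1$. The contexts of $y$ at the positions $0$ and $1$ are therefore both equal to $0^n$. The two windows of $0^n$ coincide, so $J(0^n)=1$. As $w\geq2$, the word $y$ is crowded. Lemma \ref{excess} b) gives $S(y)>\lceil n'/w\rceil$, and $d(f)>g_\sigma(w,k')$ follows from Lemma \ref{average}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop2}]
Note that $2\leq p<r$. Let $x$ be the text of period $p$ which extends $0^{p-1}1$. By \eqref{sum} it contains a context $y$ with $0<J(y)\leq p$. This context is short, and Lemma \ref{excess} a) gives $S(y)>\lceil n/w\rceil$. By Lemma \ref{average} it remains to see that $y$ is primitive.

Assume that it is not. Then the finite word $y$ has a period $q\leq n/2$ which divides $n$. It also has the period $p$, and $p<r\leq n/2$. By the theorem of Fine and Wilf \cite{FW}, a word of length at least $p+q$ with periods $p$ and $q$ has the period $\gcd(p,q)$. As $p$ does not divide $n$, this is a proper divisor of $p$. But the first $p$ letters of $y$ contain exactly one $1$, a contradiction.
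\end{proof}

\section{Sliding windows}\label{sliding}

In section \ref{exact} we obtained small jumps from periodicity: if two windows at distance $p$ are equal, then their selected positions are at distance $p$. A random text is very rarely periodic. However, it suffices that $f$ takes nearly the same value on the two windows, and no scheme can make this event arbitrarily rare. The phenomenon is known from the theory of block factors (see \cite{BGM} and \cite{AF}). We give the usual proof by Ramsey's theorem.

\begin{lem}\label{ramsey}
For every $m\geq1$ there is an $\eta_m>0$ with the following property. Let $X_1,X_2,\ldots$ be independent and uniformly distributed in a finite set $A$, and let $\chi:A^m\longrightarrow\{0,\ldots,m-1\}$ be any map. Then
\[
\Prob\big(\chi(X_1,\ldots,X_m)=\chi(X_2,\ldots,X_{m+1})=\chi(X_3,\ldots,X_{m+2})\big)\geq\eta_m.
\]
\end{lem}

\begin{proof}
By Ramsey's theorem there is an $R$, depending only on $m$, such that every colouring of the $m$-element subsets of $\{1,\ldots,R\}$ with $m$ colours admits a homogeneous set of size $m+2$. We give $\{i_1<\cdots<i_m\}$ the random colour $\chi(X_{i_1},\ldots,X_{i_m})$. For every outcome some set of size $m+2$ is homogeneous. Hence there is a fixed set $\{j_1<\cdots<j_{m+2}\}$ which is homogeneous with probability at least $\eta_m:=\binom R{m+2}^{-1}$. As $(X_{j_1},\ldots,X_{j_{m+2}})$ has the same distribution as $(X_1,\ldots,X_{m+2})$, the lemma follows.
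\end{proof}

The point is that $\eta_m$ does not depend on $A$. We may therefore take whole blocks of letters as the elements of $A$.

\begin{proof}[Proof of Proposition \ref{prop3}]
From $n\leq Kh$ we get $h\geq1$ and thus $r\geq2$. Recall that $h=\min\{r-1,s\}$ and $(r-1)+s=w$, so that $2h\leq w$. We set
\[
b=\lceil h/2\rceil,\qquad m=2K,\qquad \eta=\eta_m .
\]
Then $mb\geq n$, and $2b\leq h+1$ implies
\begin{equation}\label{b}
2b-1<r,\qquad 2b-1\leq s,\qquad 3b-1\leq\frac{3h+1}2\leq 2h\leq w.
\end{equation}

Let $x$ be a random text. We cut $x_0x_1x_2\cdots$ into blocks $X_1,X_2,\ldots$ of length $b$. For $u_1,\ldots,u_m\in\Sigma^b$ we set
\[
\chi(u_1,\ldots,u_m)=\lfloor f(u)/b\rfloor,
\]
where $u$ is the prefix of length $n-1$ of $u_1\cdots u_m$. As $f(u)<w\leq mb$, the values of $\chi$ lie in $\{0,\ldots,m-1\}$. By Lemma \ref{ramsey} the following event $\mathcal E$ has probability at least $\eta$: the values of $f$ on the windows of $x$ at the positions $0$, $b$ and $2b$ differ pairwise by at most $b-1$. On $\mathcal E$ we have
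\begin{align}
1\leq P_x(b)-P_x(0)&\leq2b-1,\label{first}\\
1\leq P_x(2b)-P_x(b)&\leq 2b-1,\label{second}\\
P_x(2b)-P_x(0)&\leq3b-1.\label{both}
\end{align}

Assume that $\mathcal E$ occurs. All jumps are non-negative, so by \eqref{first} there is an $i$ with $0\leq i<b$ and $0<J_x(i)\leq2b-1$. By \eqref{b} the context at $i$ is short. Each of the $b$ contexts in question is short with probability $\pi_1$, and we conclude that
\[
b\,\pi_1\geq\eta .
\]
By \eqref{second} there is also a $j$ with $b\leq j<2b$ and $J_x(j)>0$. From \eqref{both} and \eqref{b} we obtain $J_x(i)+J_x(j)\leq w$ and $i<j\leq s$. Thus $x_0\cdots x_{n'-1}$ is crowded whenever $\mathcal E$ occurs, which shows that
\[
\pi_2\geq\eta .
\]

We have $b(t+2)\leq tw+2w\leq3n$ and $n'\leq 3n$. Lemma \ref{gain} now yields
\[
d(f)\geq\frac{t+1}n+\frac\eta{3n}
\qquad\text{and}\qquad
d(f)\geq\frac{t+2}{n'}+\frac\eta{3n}.
\]
The proposition follows with $\delta_K=\eta_{2K}/3$.
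\end{proof}

\section{Minimizers}\label{minimizers}

We use two simple facts. First, let the windows at $i$ and $i+1$ select their leftmost smallest $k$-mers. If both selected positions belong to both windows, then they coincide. So the selected position can change only if the old one is the first position of the first window or the new one is the last position of the second window. In particular a minimizer is forward, and a context with pairwise different $k$-mers is charged if and only if its smallest $k$-mer is the first or the last one.

Second, the $k$-mers at two given positions of a random word are equal with probability $\sigma^{-k}$, whether they overlap or not. Indeed, each letter of the later one has to agree with a letter further to the left.

\subsection{Non-overlapping codes}

A set $\mathcal C\subseteq\Sigma^k$ is called non-overlapping if no non-empty proper prefix of a word in $\mathcal C$ is a suffix of a word in $\mathcal C$. In that case different occurrences of words of $\mathcal C$ in a text are disjoint. The construction below goes back to Gilbert and Levenshtein (see \cite{Blackburn}). The idea of preferring words with few overlaps when sampling appears in \cite{Frith}.

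\begin{lem}\label{code}
For $k\geq2$ there is a non-overlapping set $\mathcal C\subseteq\Sigma^k$ with $\#\mathcal C\geq\sigma^k/(48k)$.
\end{lem}

\begin{proof}
We call $\lfloor\sigma/2\rfloor$ of the letters light and the others heavy. The proportion $z$ of light letters lies between $1/3$ and $1/2$. Let $j\geq 1$ be minimal with $z^j\leq1/(2k)$. Then $z^j\geq1/(6k)$.

If $j\geq k-1$, let $\mathcal C$ consist of the words with $k-1$ light letters followed by a heavy one. This set is non-overlapping, and its proportion in $\Sigma^k$ is $z^{k-1}(1-z)\geq1/(12k)$.

If $j\leq k-2$, let $\mathcal C$ consist of the words which begin with $j$ light letters and a heavy one, end with a heavy letter, and contain $j$ consecutive light letters nowhere else. A prefix of length at most $j$ ends with a light letter, and a longer prefix begins with $j$ light letters. Neither can be a proper suffix of a word in $\mathcal C$. The proportion of $\mathcal C$ is at least $z^j(1-z)^2(1-kz^j)\geq1/(48k)$.
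\end{proof}

\begin{proof}[Proof of Proposition \ref{propupper}]
Let $\mathcal C$ be as in Lemma \ref{code}. We order $\Sigma^k$ by listing first the words of $\mathcal C$ in a fixed order and then the other words in a uniformly random order. It suffices to bound the expected density of the resulting minimizer. We distinguish three kinds of contexts.

\emph{Contexts with a repeated $k$-mer.} Their proportion is at most $\binom{w+1}2\sigma^{-k}\leq w^2\sigma^{-k}$.

\emph{Contexts without a repeated $k$-mer and without a word of $\mathcal C$.} Such a context is charged with probability $2/(w+1)$. A word of length $2k-1$ has $k$ positions for a $k$-mer and contains at most one occurrence of a word of $\mathcal C$. So a random word of this length contains one with probability at least $1/48$. A context has $\lfloor n/(2k)\rfloor$ disjoint subwords of length $2k-1$. The proportion of contexts of the second kind is therefore at most $\exp(-\lfloor n/(2k)\rfloor/48)$.

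\emph{Contexts without a repeated $k$-mer which contain a word of $\mathcal C$.} Let $y\in\Sigma^n$, and assume that the context $c$ of $\ov y$ at position $i$ is of this kind and is charged. The smallest $k$-mer $u$ of $c$ belongs to $\mathcal C$ and is a prefix or a suffix of $c$. As $\mathcal C$ is non-overlapping and $\ov y$ has period $n$, no occurrence of a word of $\mathcal C$ in $\ov y$ contains both positions $i-1$ and $i$. Hence, modulo $n$, all these occurrences lie inside $c$. It follows that $u$ is the smallest word of $\mathcal C$ in $\ov y$ and that it occurs exactly once modulo $n$, say at position $e$. We obtain $i\equiv e$ or $i\equiv e+k\pmod n$. Thus at most two positions $0\leq i<n$ carry a charged context of the third kind. Averaging over $y$, we see that the proportion of these contexts is at most $2/n$.

The sum of the three contributions is the asserted bound.
\end{proof}

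\subsection{Mod-minimizers}

The following estimate is due to Groot Koerkamp and Pibiri \cite{GP}. We repeat the short proof in order to have an explicit error term.

\begin{lem}\label{mod}
For integers $a\geq0$, $l\geq1$ and $v\geq2$ we have
\[
d_\sigma(v,av+l)\leq\frac{a+2}{(a+1)v+1}+\frac{(a+1)^2v^2}{\sigma^{l}}.
\]
\end{lem}

\begin{proof}
We order $\Sigma^l$ at random. A window contains $(a+1)v$ words of length $l$. We let $f$ be the position of the leftmost smallest one, reduced modulo $v$. If the two windows of a context determine the same occurrence, then the jump is $0$ or $v$. Otherwise $f$ is $0$ on the first window or $v-1$ on the second, and the jump is positive. So $f$ is forward.

If the $(a+1)v+1$ words of length $l$ in a context are pairwise different, then the position of the smallest one is uniformly distributed in $\{0,\ldots,(a+1)v\}$. The context is charged if and only if this position is divisible by $v$, which happens for $a+2$ values. The proportion of the other contexts is at most $(a+1)^2v^2\sigma^{-l}$.
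\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We use $G(w,k)\leq g'_\sigma(w,k)\leq d_\sigma(w,k)$ and $G(w,k)\leq2/w$ throughout.

i) If $k=aw+1$, then $G(w,k)=(a+2)/((a+1)w+1)$, and Lemma \ref{mod} with $v=w$ and $l=1$ shows that the quotient tends to $1$. Otherwise $h\geq1$. By Proposition \ref{prop3} with $K=n$ and by \eqref{gG}, the quotient stays bounded away from $1$ for large $\sigma$.

ii) If $\alpha$ is not an integer, then $h/w$ tends to the distance from $\alpha$ to $\Z$, which is positive. Hence there is a $K$ with $n\leq Kh$ for all large $w$. By part b) of the theorem, $w\,(d_\sigma(w,k)-g'_\sigma(w,k))$ is eventually bounded below by a positive constant, whereas $w\,g'_\sigma(w,k)$ is bounded above. So the quotient stays bounded away from $1$.

Now let $\alpha=a$ be an integer. We set
\[
l=\lceil4\log_2w\rceil\qquad\text{and}\qquad v=\min\Big\{w,\Big\lfloor\frac{n-l}{a+1}\Big\rfloor\Big\}.
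\]
Then $v/w\to1$, $v\leq w$ and $v+(av+l)\leq n$. Applying a forward $(v,av+l)$-sampling scheme to a prefix of each window gives a forward $(w,k)$-sampling scheme of the same density. Lemma \ref{mod} therefore implies
\[
\limsup\, w\,d_\sigma(w,k)\leq\frac{a+2}{a+1}.
\]
On the other hand $n/w\to a+1$. For large $w$ we have $\lceil n/w\rceil=a+2$ if $n>(a+1)w$, and $n'=(a+1)w+1$ if $n\leq(a+1)w$. In both cases $w\,G(w,k)\geq(a+2)/(a+1)-o(1)$, and so the quotient tends to $1$.
\end{proof}

\end{document}
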